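# The Plateau problem in pseudo-hyperbolic space for achronal boundaries, in any codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Plateau problem for maximal spacelike $p$-dimensional graphs in $\mathbb H^{p,q}$, $1\le q\le\infty$, over arbitrary open sets with achronal boundary values. The boundary may be finite, ideal or mixed, and need not be smooth or a manifold. The solution is unique and maximizes volume. It is smooth and spacelike exactly off the totally isotropic simplices spanned by the boundary. Complete solutions have non-positive Ricci curvature in every codimension, but for $p\ge3$ their sectional curvature can be positive somewhere.

## 1. Introduction

### Setting

Let $p\ge2$, and let $W$ be a real Hilbert space of dimension $q+1$, $1\le q\le\infty$, with unit sphere $\mathbb S$. Euclidean inner products are written with a dot. Give $E=\mathbb R^p\oplus W$ the form $\langle (y,w),(y',w')\rangle=y\cdot y'-w\cdot w'$, and put
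$$\mathbb H=\mathbb H^{p,q}=\{x\in E:\langle x,x\rangle=-1\}.$$
This is the double cover of the projective model. A smooth spacelike $p$-submanifold is *maximal* if its mean curvature vanishes.

Let $D=\{\theta=(\theta_0,\theta')\in S^p:\theta_0>0\}$. The map $(\theta,w)\mapsto(\theta',w)/\theta_0$ identifies $D\times\mathbb S$, with the metric $\theta_0^{-2}(d\theta^2-dw^2)$, with $\mathbb H$. The ideal boundary is $\partial D\times\mathbb S$. If $x,\tilde x$ have coordinates $(\theta,w),(\tilde\theta,\tilde w)$, then
$$-\langle x,\tilde x\rangle-1=\frac{w\cdot\tilde w-\theta\cdot\tilde\theta}{\theta_0\tilde\theta_0}.\tag{1}$$

A map $u$ from a subset of $S^p$ to $\mathbb S$ is *short* if it is 1-Lipschitz for the spherical distances, that is, if $u(\theta)\cdot u(\eta)\ge\theta\cdot\eta$ for all $\theta,\eta$. The *achronal* subsets of $\overline D\times\mathbb S$ are the graphs of short maps. We call $u$ *spacelike at $\theta$* if it is differentiable there and $\|d_\theta u\|<1$.

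A *boundary datum* is a nonempty open set $\Omega\subset D$ together with a short map $\varphi:\partial\Omega\to\mathbb S$. Here $\partial\Omega$ is taken in $S^p$, so it may meet $\partial D$. We write $\Gamma$ for the graph of $\varphi$. The datum is *admissible* if $\varphi\cdot e\ge c$ for some $e\in\mathbb S$ and $c>0$. Its *null hull* is
$$K=\Big\{\theta\in\overline\Omega:\ \theta=\sum_{i=1}^m t_i\eta_i,\ \ t_i\ge0,\ \ \eta_i\in\partial\Omega,\ \ \varphi(\eta_i)\cdot\varphi(\eta_j)=\eta_i\cdot\eta_j\ \text{ for all } i,j\Big\}.$$
It contains $\partial\Omega$. It equals $\partial\Omega$ if $\Omega=D$, or if $\varphi$ strictly decreases distances.

### Previously known results

Labourie, Toulisse and Wolf [LTW], following [BoS] and [CTT], proved that every semi-positive loop in $\partial_\infty\mathbb H^{2,q}$ bounds a unique complete maximal surface. They also solved the finite Plateau problem in $\mathbb H^{2,q}$ for smooth curves that are "strongly positive" and "deformable".

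The strongest extension I know is due to Seppi, Smith and Toulisse [SST]. For finite $p,q$, they show that taking the ideal boundary is a homeomorphism from complete maximal $p$-submanifolds to non-negative spheres. These spheres lift to the graphs of short maps $\partial D\to\mathbb S$ whose image contains no antipodal pair.

For finite boundaries in codimension one, Bartnik and Simon [BaS] and Bartnik [Ba] proved that volume maximizers are smooth away from light segments. In higher codimension, Li [Li] solved the Dirichlet problem in flat space for smooth acausal data on smooth bounded domains.

Complete maximal surfaces are non-positively curved (see [LT]). Moriani and Trebeschi [MT] proved that complete maximal $p$-submanifolds have non-positive scalar curvature, and non-positive Ricci curvature when $q=1$. They proposed that the sectional curvature is always non-positive. This is recorded as unknown in [Le, Remark 1.29].

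### Results

**Theorem A.** *Let $p\ge 2$ and $1\le q\le\infty$, and let $(\Omega,\varphi)$ be an admissible boundary datum.*

1. *There is exactly one short extension $u:\overline\Omega\to\mathbb S$ of $\varphi$ whose graph over the open set $\Omega\setminus K$ is smooth, spacelike and maximal.*
2. *Let $\tilde u\ne u$ be a short extension of $\varphi$ that agrees with $u$ outside a compact subset of $D$. Over $\{u\ne\tilde u\}$, the graph of $\tilde u$ has strictly smaller volume than the graph of $u$.*
3. *If short maps $\varphi^j$ converge uniformly to $\varphi$, their solutions converge to $u$ uniformly on $\overline\Omega$ and locally smoothly on $\Omega\setminus K$.*

*The hypothesis and the regularity are optimal, in the following sense.*

4. *All short extensions of $\varphi$ agree on $K$, and none is spacelike at any point of $K\cap\Omega$. For a non-admissible datum, no short extension is spacelike at any point of $\Omega$. Every datum with $\overline\Omega\subset D$ is admissible.*

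The case $\Omega=D$, $q<\infty$ recovers the theorem of [SST], which we do not use. To my knowledge, Theorem A is new for $q=\infty$. For $2\le q<\infty$ it is new for finite and mixed boundaries, apart from the curves treated in [LTW].

For example, every Jordan curve in $\mathbb H^{2,q}$ whose points are pairwise spacelike separated bounds a unique maximal graph. No smoothness, strong positivity or deformability is needed. When $\overline\Omega\subset D$, Theorem A is a Bartnik–Simon regularity theorem for volume maximizers in arbitrary codimension, with isotropic simplices in place of light segments.

**Theorem B.** *Let $p\ge2$ and $1\le q\le\infty$. Let $\varphi:\partial D\to\mathbb S$ be short, with no antipodal pair in its image. Then its graph is the ideal boundary of a unique connected complete maximal $p$-submanifold $(M,g)$ of $\mathbb H^{p,q}$, and*
$$-(p-1)g\le\operatorname{Ric}_M\le0 .$$

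The upper bound is new for $p\ge3$, $q\ge2$, and its trace is the scalar curvature bound of [MT]. It is attained by the maximal product $\mathbb R\times\mathbb H^{p-1}$. It cannot be improved to a bound on sectional curvature:

**Theorem C.** *For all $p\ge3$ and $q\ge1$, some complete maximal $p$-submanifold of $\mathbb H^{p,q}$ with smooth spacelike ideal boundary has a tangent plane of positive sectional curvature.*

### Methods and quoted results

The main new tool is the barrier of Lemma 8. It gives the boundary gradient estimate, and it also identifies where limits of solutions degenerate.

Several ideas come from earlier work.

- The two-point function used for uniqueness and the convex hull property come from [CTT, LTW].
- Section 6 follows the scheme of [Li]: barriers, blow-up and the continuity method.
- Lemma 5 is modelled on Calabi's Ricci estimate for affine spheres [Ca].
- Lemma 6 adapts an estimate of Cheng and Yau [CY2]; see also [JX].
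- The volume comparison is an Alexandrov–Bakelman–Pucci argument.

Besides Schauder theory [GT] and Laplacian comparison, we quote two results.

**Bernstein theorem** [I]. A complete immersed maximal spacelike $p$-submanifold of flat $\mathbb R^{p,n}$, $n<\infty$, is totally geodesic.

**Gradient estimate** [CY1]. Suppose that a Riemannian $p$-manifold has $\operatorname{Ric}\ge-(p-1)g$ and that the closed ball $\bar B(o,r)$ is compact. If $f>0$ and $\Delta f=pf$ on this ball, then $|\nabla f|(o)\le C(p,r)f(o)$. (Apply the estimate for harmonic functions to $f(x)\cos(\sqrt p\,t)$.)

## 2. Short maps

**Lemma 1.** *(a) Suppose $u:\overline\Omega\to\mathbb S$ is continuous, smooth and spacelike in $\Omega$, and short on $\partial\Omega$. Then $u$ is short.*

*(b) Suppose $u$ is short, $\eta\notin\overline\Omega$ and $w\in\mathbb S$. If $d(u(\theta),w)\le d(\theta,\eta)$ for $\theta\in\partial\Omega$, then the same holds for $\theta\in\overline\Omega$.*

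*Proof.* Cut a minimizing arc of $S^p$ at its first and last points on $\partial\Omega$, and use the triangle inequality. ∎

Suppose $\varphi\cdot e\ge c$ with $0<c<1$, and let $\mathbb S_c=\{w\in\mathbb S:w\cdot e\ge c\}$. This is a convex cap of radius $R<\pi/2$. For $t\in[0,1]$ define $\pi_t(w)=\exp_e(t\exp_e^{-1}w)$ on $\mathbb S_c$. Polar coordinates show that $\pi_t$ has Lipschitz constant at most $\sin(tR)/\sin R$.

**Lemma 2.** *An admissible $\varphi$ extends to a short map $\bar\varphi:S^p\to\mathbb S_c$. This extension is a uniform limit of smooth maps $\psi_k:S^p\to\mathbb S$, each with Lipschitz constant less than $1$ and with values in a finite-dimensional subspace.*

*Proof.* The first part is the Kirszbraun–Valentine argument [V]. By induction over a countable dense set, it suffices to extend a short map into $\mathbb S_c$ to one more point $\theta$.

For $t_i\ge0$, shortness gives
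$$\Big|\sum t_i\varphi(\eta_i)\Big|\ge\Big|\sum t_i\eta_i\Big|\ge\sum t_i\,\theta\cdot\eta_i .$$
By the minimax theorem and weak compactness, some $w$ with $|w|\le1$ satisfies $w\cdot\varphi(\eta)\ge\theta\cdot\eta$ for all $\eta$. Add a non-negative multiple of $e$ to make $w$ a unit vector. Then apply the short retraction $\mathbb S\to\mathbb S_c$ given in polar coordinates about $e$ by $r\mapsto\min(r,\pi-r,R)$. Both operations preserve the inequalities.

For $t<1$, the map $\pi_t\circ\bar\varphi$ has compact image and Lipschitz constant less than $1$. Project it orthogonally to a large finite-dimensional subspace, mollify over rotations of $S^p$ close to the identity, and normalize. The first two operations do not increase the Lipschitz constant as a map into $W$. The third multiplies it by a factor arbitrarily close to $1$. ∎

**Proof of Theorem A(4).** Let $u$ be a short extension of $\varphi$, and define
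$$\delta_u(\theta)=\min_{\eta\in\partial\Omega}\big(u(\theta)\cdot\varphi(\eta)-\theta\cdot\eta\big)\ge0 .$$
If $\theta\in\Omega$ and $\delta_u(\theta)=0$, then $d(u(\theta),\varphi(\eta))=d(\theta,\eta)$ for some $\eta\in\partial\Omega$. Thus $u$ is isometric on an initial piece of the arc from $\theta$ to $\eta$, and it is not spacelike at $\theta$.

Let $\theta=\sum t_i\eta_i\in K$ and $w=\sum t_i\varphi(\eta_i)$. Then $|w|=|\theta|=1$ and $u(\theta)\cdot w\ge\theta\cdot\theta=1$. Hence
$$(\theta,u(\theta))=\sum t_i\,(\eta_i,\varphi(\eta_i)),\tag{2}$$
and $\delta_u(\theta)=0$.

If $\varphi$ is not admissible, Hahn–Banach gives a probability measure $\mu$ on $\partial\Omega$ with $\int\varphi\,d\mu=0$. Since $|\int\varphi\,d\mu|\ge|\int\eta\,d\mu|$, also $\int\eta\,d\mu=0$. This is impossible if $\overline\Omega\subset D$. In general, it shows that the non-negative function $\eta\mapsto u(\theta)\cdot\varphi(\eta)-\theta\cdot\eta$ has integral zero. So $\delta_u\equiv0$. ∎

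For admissible data $K$ is compact. Indeed, one may take $m\le p+1$ by Carathéodory's theorem, and $c\sum t_i\le e\cdot w\le1$.

We call an extension as in Theorem A(1) a *solution*. A solution is *classical* if $\overline\Omega\subset D$, the boundary $\partial\Omega$ is smooth, and $u$ is smooth and spacelike on $\overline\Omega$ with values in a finite-dimensional subspace.

## 3. Uniqueness and volume

### Basic formulas

Let $\hat E=\mathbb R^{p+1}\oplus W=\mathbb R\mathbf n\oplus E$, where $\mathbf n$ is the pole of $D$. Extend the form by $\langle\mathbf n,\mathbf n\rangle=1$ and $\mathbf n\perp E$. We write $\|\cdot\|$ for the Hilbert norm of $\hat E$.

Points $\xi=(\theta,w)$ of $\overline D\times\mathbb S$ are null vectors of $\hat E$. If $\xi$ represents $x\in\mathbb H$, then $\xi=\theta_0(x+\mathbf n)$. For $b\in\hat E$ put $b_0=\langle b,\mathbf n\rangle$ and
$$\ell_b(x)=-\langle b,x+\mathbf n\rangle=-\langle b,\xi\rangle/\theta_0 .$$
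If $a$ is a point of an achronal set, viewed as a null vector, then $\ell_a\ge0$ on that set. If $o\in\mathbb H\subset E$ is a point of it, then $\ell_o\ge1$ on it.

Let $M$ be maximal, with metric $g$ and second fundamental form $h$. On its normal bundle in $\mathbb H$ we use the positive definite product $(\cdot,\cdot)=-\langle\cdot,\cdot\rangle$. For an orthonormal frame $(e_i)$, put $S(X,Y)=\sum_i(h(X,e_i),h(Y,e_i))$. The Gauss equation gives
$$\operatorname{Ric}=-(p-1)g+S,\qquad S\ge0.\tag{3}$$

Let $b^N$ be the component of $b$ in the normal bundle. The Hessian of the position vector is $g\,x+h$. Therefore
$$\nabla^2\ell_b=(\ell_b+b_0)g+(h,b^N),\qquad\Delta\ell_b=p(\ell_b+b_0).\tag{4}$$
Decomposing $b$ orthogonally gives
$$|\nabla\ell_b|^2=\langle b,b\rangle+\ell_b^2+2b_0\ell_b+|b^N|^2.\tag{5}$$
Bochner's formula becomes
$$\tfrac12\Delta|\nabla\ell_b|^2=|\nabla^2\ell_b|^2+|\nabla\ell_b|^2+S(\nabla\ell_b,\nabla\ell_b).\tag{6}$$

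We also write the graph of $u$ as $X(y)=(y,v(y))$, where $y=\theta'/\theta_0$ and $v=u/\theta_0$. Then $g_{ij}=\delta_{ij}-v_i\cdot v_j$. The graph is maximal exactly when $g^{ij}X_{ij}-pX$ is tangent to it, that is, when
$$g^{ij}v_{ij}+p\,y^iv_i-p\,v=0.\tag{7}$$
If $|\nabla\ell_w|\le C$ at a point for all unit $w\in W$, then unit tangent vectors there have $W$-component of norm at most $C$. Hence
$$\|Dv\|^2\le C^2/(1+C^2).\tag{8}$$

### Uniqueness

**Lemma 3.** *Let $u$ be a solution with $\varphi\cdot e\ge c>0$, and let $b\in E$. If $\langle b,\cdot\rangle\le0$ on $\Gamma$, then the same holds on the graph of $u$. In particular, $u\cdot e\ge c$, and $u$ takes values in the closed convex cone spanned by $\varphi(\partial\Omega)$.*

*Proof.* Replacing $b$ by $b+\varepsilon e$, we may assume that the inequality is strict on $\Gamma$. By (2) it is then strict over $K$. So the set where $\langle b,(\theta,u(\theta))\rangle\ge0$ is a compact subset of $\Omega\setminus K$. There $\Delta\ell_b=p\ell_b$, which excludes a negative minimum of $\ell_b$.

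The last assertions follow by taking $b\in W$, and in particular $b=e-cw$ with $|w|=1$. ∎

**Proposition 4.** *An admissible datum has at most one solution.*

*Proof.* Let $M_1,M_2$ be the graphs over $\overline\Omega\cap D$ of two distinct solutions. For $z\in M_2$, achronality gives $\langle z,\cdot\rangle\le0$ on $\Gamma$. By Lemma 3, $\langle x,z\rangle\le0$ on $M_1\times M_2$. Put
$$F(x,z)=\langle x,z\rangle-\varepsilon\ell_e(x)-\varepsilon\ell_e(z).$$
Applying (1) to two distinct points over the same $\theta$ shows that $\sup F>-1$ for small $\varepsilon>0$. Since $\ell_e\ge c/\theta_0$, the set $\{F\ge-1\}$ is compact. So $F$ attains its maximum at some $(x,z)$, and there $\langle x,z\rangle>-1$. The two achronal graphs coincide over $K$, so neither $x$ nor $z$ lies over $K$.

The orthogonal complement of $T_xM_1$ in $E$ is negative definite. Hence the orthogonal projection $T_zM_2\to T_xM_1$ does not decrease lengths. Its singular value decomposition gives orthonormal bases $(e_i)$ of $T_xM_1$ and $(e_i')$ of $T_zM_2$ with $\langle e_i,e_i'\rangle\ge1$. Summing the Hessian of $F$ over the vectors $(e_i,e_i')$, we obtain
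$$0\ge\Delta_xF+\Delta_zF+2\sum_i\langle e_i,e_i'\rangle\ge2pF+2p>0,$$
a contradiction. ∎

### Proof of Theorem A(2)

Let $u$ be a solution. The set $O=\{u\ne\tilde u\}$ is open, lies in $\Omega\setminus K$, and is relatively compact in $D$. Let $M$ and $\tilde M$ be the graphs of $u$ and $\tilde u$ over $O$. Their volumes $\int\sqrt{\det g}\,dy$ are finite.

Fix $z\in\tilde M$. The function $\ell_z$ is at least $1$ on $\overline M\setminus M$, and is less than $1$ at the point of $M$ with the same $\theta$ as $z$. So it attains its minimum at some $x\in M$. At that point,
$$z\perp T_xM,\qquad B:=\nabla^2\ell_z\ge0,\qquad\operatorname{tr}B=p\,\ell_z(x)<p.$$
Let $\mathcal C\subset M$ be the $\sigma$-compact set of all such minimum points.

Let $(x,z)$ and $(x',z')$ be two such pairs, and let $P_x$ be the orthogonal projection of $E$ onto $T_xM$. Achronality gives $\langle z-z',z-z'\rangle\ge0$. Since $(T_xM)^\perp$ is negative definite, we have, locally uniformly in $x$ and $x'$,
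$$\|z-z'\|\le C\|P_x(z-z')\|=C\|(P_x-P_{x'})z'\|\le C'd(x,x').$$
So $z=\Psi(x)$ for a locally Lipschitz surjection $\Psi:\mathcal C\to\tilde M$.

At almost every point of $\mathcal C$ we may differentiate the relation $\Psi(x)\perp T_xM$. This gives $\langle d\Psi(e_i),e_j\rangle=B_{ij}$. The remaining component of $d\Psi$ lies in a negative definite space, so $0\le\langle d\Psi,d\Psi\rangle\le B^2$. The Jacobian of $\Psi$ is therefore at most $\det B\le(\operatorname{tr}B/p)^p<1$. By the area formula, $\operatorname{Vol}\tilde M<\operatorname{Vol}M$. ∎

## 4. Interior estimates independent of the codimension

Let $\lambda$ denote the largest eigenvalue of $S$.

**Lemma 5.** *Let $M$ be maximal, and suppose that the intrinsic ball $\bar B(o,r)$ is compact and disjoint from $\partial M$. Then*
$$\lambda(o)\le p-1+C(p)(r^{-1}+r^{-2}).$$

*Proof.* At a given point write $h=\sum_\alpha\langle A_\alpha\cdot,\cdot\rangle\nu_\alpha$ in an orthonormal normal basis. We may choose the basis so that only finitely many $A_\alpha$ are nonzero. Then $S=\sum A_\alpha^2$.

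With $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$, the Gauss and Ricci equations are
$$R(X,Y)=-X\wedge Y-\sum_\alpha A_\alpha X\wedge A_\alpha Y,\qquad R^\perp(X,Y)\nu_\alpha=h(A_\alpha X,Y)-h(X,A_\alpha Y).$$
The Codazzi equation and maximality give $\Delta h(X,Y)=\sum_k(R(e_k,X)\cdot h)(e_k,Y)$. Substitution yields Simons' identity
$$(\Delta h)_\alpha=-pA_\alpha+SA_\alpha+A_\alpha S-2\sum_\beta A_\beta A_\alpha A_\beta+\sum_\beta\operatorname{tr}(A_\alpha A_\beta)A_\beta .$$

Choose the frame so that $Se_1=\lambda e_1$. Put $V_\alpha=A_\alpha e_1$ and $T_{ijk}=(h_{1i},h_{jk})$. Then
$$|T|^2=\sum_{\alpha,\beta}\operatorname{tr}(A_\alpha A_\beta)\langle V_\alpha,V_\beta\rangle,\qquad P:=\sum_{\alpha,\beta}\langle A_\alpha V_\beta,A_\beta V_\alpha\rangle=\sum_{i,j,k}T_{ijk}T_{jik}.$$
Dropping the non-negative gradient term, we get
$$\tfrac12(\Delta S)(e_1,e_1)\ge\sum_\alpha\langle(\Delta h)_\alpha e_1,V_\alpha\rangle=-p\lambda+\lambda^2+\Big(\sum_{\alpha,\beta}|A_\beta V_\alpha|^2-P\Big)+\big(|T|^2-P\big).$$
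The first bracket is non-negative by Cauchy–Schwarz. For the second, note that $\sum_jT_{j1j}=\lambda$ and $\sum_jT_{1jj}=0$. Hence
$$|T|^2-P=\tfrac12\sum_{i,j,k}(T_{ijk}-T_{jik})^2\ge\sum_{j\ge2}(T_{j1j}-T_{1jj})^2\ge\frac{\lambda^2}{p-1}.$$
We conclude that
$$(\Delta S)(e_1,e_1)\ge\frac{2p}{p-1}\,\lambda\,(\lambda-p+1).\tag{9}$$

Let $\rho=1-d(o,\cdot)^2/r^2$. By (3) and Laplacian comparison, $|\nabla\rho|\le2/r$ and $\Delta\rho\ge-C(r^{-1}+r^{-2})$. Consider a positive maximum of $\rho^2\lambda$ on the ball; if there is none, then $\lambda(o)=0$. By Calabi's trick we may treat $\rho$ as smooth at this point.

Extend $e_1$ from this point by radial parallel transport. Then $\rho^2S(e_1,e_1)$ also has a local maximum there. The first and second order conditions for its logarithm, together with (9), give
$$\frac{2p}{p-1}\rho^2(\lambda-p+1)\le6|\nabla\rho|^2-2\rho\Delta\rho\le C(r^{-1}+r^{-2}).$$
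Since $\lambda(o)\le\max\rho^2\lambda$ and $\rho\le 1$, the lemma follows. ∎

**Lemma 6.** *Let $M$ be maximal and achronal, let $o\in M$, and let $0<\delta\le1$. Suppose that $\{\ell_o\le1+\delta\}\subset M$ is compact and that $\ell_o\ge1+\delta$ on $\partial M$. Then $\bar B(o,c_p\sqrt\delta)$ is compact and disjoint from $\partial M$, where $c_p>0$ depends only on $p$.*

*Proof.* Put $f=\ell_o\ge1$, $\psi=|\nabla f|$ and $\rho=1+\delta-f$. By (5), $|o^N|\le\psi$.

Consider a positive maximum of $\rho^p\psi$ on $\{\rho\ge0\}$. It is an interior point. Take $e_1=\nabla f/\psi$ there. The first order condition says that
$$|\nabla\psi|=f_{11}=m,\qquad\text{where } m:=p\psi^2/\rho .$$
By (4), $|m-f|\le|h_{11}|\psi$, so $S(\nabla f,\nabla f)\ge(m-f)^2$. Since $\Delta f=pf$, we also have $|\nabla^2f|^2\ge m^2+(pf-m)^2/(p-1)$. Using (6) and $f\le2$,
$$\psi^2\Delta\log\psi=\tfrac12\Delta\psi^2-2m^2\ge\frac{(pf-m)^2}{p-1}+(m-f)^2-m^2\ge\frac{m^2}{p-1}-12m.$$
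On the other hand, $p\,\psi^2\Delta\log\rho=-pfm-m^2/p$. The sum of these two expressions is non-positive at the maximum, so $m\le p(p-1)(12+2p)$.

Thus $\rho^p\psi\le C\delta^{p+1/2}$ on $\{\rho\ge0\}$, and $\psi\le C'\sqrt\delta$ on $\{f\le1+\delta/2\}$. Since $f(o)=1$, a path from $o$ of length at most $\sqrt\delta/(4C')$ cannot leave this compact set. ∎

**Proposition 7.** *Let $u$ be a classical solution with $u\cdot e\ge c>0$, and suppose $\delta_u(\theta)\ge\delta>0$. Then at $y=\theta'/\theta_0$,*
$$\|Dv\|\le1-1/C,\qquad|D^jv|\le C_j\quad(j\ge0),$$
*with constants depending only on $p,c,\delta$ and $j$.*

*Proof.* We have $\delta\le1-\cos d(\theta,\partial\Omega)$ and $\Omega\subset D$. Hence $d(\theta,\partial\Omega)\ge\delta$ and $\theta_0\ge\delta$.

Let $o$ be the point of the graph over $\theta$. By (1), Lemma 6 applies at $o$, and Lemma 5 then bounds $\lambda(o)$. The component of $X_{ij}=(0,v_{ij})$ orthogonal to the graph is $g_{ij}X+h(\partial_i,\partial_j)$, and its tangential component is spacelike. Therefore
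$$|v_{ij}|^2\le g_{ij}^2+|h(\partial_i,\partial_j)|^2\le1+\lambda .$$

For unit $w\in W$, the functions $\ell_e$ and $2\ell_e/c+\ell_w$ are positive solutions of $\Delta f=pf$. At $o$ they are at most $3/(c\delta)$. The gradient estimate bounds $|\nabla\ell_w|(o)$, and (8) gives $\|Dv\|\le1-1/C$.

Since $\delta_u$ is 2-Lipschitz, bounds of the same form hold on the ball of radius $\delta/4$ about $\theta$. On this ball each component $v\cdot w$ solves the scalar linear equation (7), which is uniformly elliptic with uniformly Lipschitz coefficients. Apply the interior Schauder estimates and take the supremum over unit $w$. This bounds $v$ in $C^{2,\alpha}$ on a smaller ball, independently of $\dim W$. Iterating gives the higher derivatives. ∎

## 5. The barrier

Let $N=2p+1$. Fix a convex $C^2$ function $\chi:\mathbb R\to[0,\infty)$ with $\chi(t)=\max(t,0)^N$ for $t\le1$ and with $\chi'\le2N$ everywhere.

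**Lemma 8.** *For all $\kappa,B>0$ there is $\varepsilon_0=\varepsilon_0(p,\kappa,B)>0$ with the following property. Let $a,b\in\hat E$ satisfy*
$$\langle a,a\rangle=0,\qquad0\le a_0\le1,\qquad\|b\|\le B,\qquad\langle a,b\rangle\ge\kappa .$$
*Let $M$ be maximal with $\ell_a\ge0$ on $M$, and let $0<\varepsilon\le\varepsilon_0$. Then $\ell_a-\chi(\varepsilon\ell_b)$ has no negative local minimum in the interior of $M$.*

*Proof.* After rescaling $b$ and decreasing $\kappa$, we may assume $B=1$ and $\kappa\le1$. Take $\varepsilon_0=\kappa/(4N)$.

At a negative interior local minimum write $\ell=\ell_b$, $t=\varepsilon\ell$ and $\tau=\varepsilon\chi'(t)$. Since $0\le\ell_a<\chi(t)$, we have $\ell>0$ and $0<\tau\le\kappa/2$. The first order condition is $\nabla\ell_a=\tau\nabla\ell$. The second order condition and (4) give
$$\varepsilon^2\chi''(t)|\nabla\ell|^2\le p(\ell_a-\tau\ell+a_0-\tau b_0)<p\big(\chi(t)-t\chi'(t)+a_0+\tau\big).\tag{10}$$

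If $t\ge1$, convexity gives $\chi(t)-t\chi'(t)\le1-N\le-4$, and the right side of (10) is negative. So $t<1$. In this range,
$$\varepsilon^2\chi''(t)=2p\tau/\ell,\qquad\chi(t)-t\chi'(t)\le-\tau\ell/2 .$$

Now apply (5) to $a+\tau b$. The function $\ell_{a+\tau b}$ has gradient $2\tau\nabla\ell$ and value $s=\ell_a+\tau\ell\ge\tau\ell$. Hence
$$4\tau^2|\nabla\ell|^2\ge2\tau\kappa-\tau^2+s^2-2\tau s+2a_0s\ge2\tau\kappa-2\tau^2+2a_0\tau\ell\ge\tau(\kappa+2a_0\ell).$$
Substituting in (10) and dividing by $p$,
$$\frac{\kappa}{2\ell}+a_0<-\frac{\tau\ell}2+a_0+\tau .$$
Thus $\kappa<\tau\ell(2-\ell)\le\tau$, which contradicts $\tau\le\kappa/2$. ∎

## 6. Smooth data

**Proposition 9.** *Let $q<\infty$. Suppose that $\overline\Omega\subset D$, that $\partial\Omega$ is smooth, and that $\varphi$ is smooth and $L$-Lipschitz for the spherical distances, with $L<1$. Then there is a classical solution.*

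*Proof.* The datum is admissible by Theorem A(4). The maps $\varphi_t=\pi_t\circ\varphi$, $t\in[0,1]$, form a smooth family of $L$-Lipschitz maps. For $t=0$ the constant map $e$ is a classical solution. We show that the set of $t$ admitting a classical solution is open and closed. Shortness is automatic by Lemma 1(a). All constants below are uniform in $t$.

*Step 1: openness.* Let $u_{t_0}$ be a classical solution. Extend it to a smooth family $u_t:\overline\Omega\to\mathbb S$ with boundary values $\varphi_t$. We look for solutions of the form $(u_t+V)/|u_t+V|$, where $V$ is a $C^{2,\alpha}$ section of $u_{t_0}^*T\mathbb S$ vanishing on $\partial\Omega$.

Orthogonal projection identifies such sections with normal fields along the graph. The linearization of the mean curvature is then the Jacobi operator
$$V\mapsto\Delta^\perp V-\sum_{i,j}(h_{ij},V)h_{ij}-pV .$$
With Dirichlet conditions it is self-adjoint and negative definite for $(\cdot,\cdot)$, hence an isomorphism onto $C^\alpha$. The implicit function theorem and elliptic regularity give openness.

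*Step 2: the gradient at the boundary.* Let $M$ be the graph of a classical solution for $\varphi_t$, with boundary $\Gamma$, and let $o\in\Gamma$. Let $\nu$ be the inward unit conormal of $M$ at $o$. Let $\nu_0$ be the inward unit normal of the cylinder $\partial\Omega\times\mathbb S$ at $o$.

Both vectors are spacelike and lie in the orthogonal complement of $T_o\Gamma$ in $T_o\mathbb H$, which has signature $(1,q)$. Moreover $\langle\nu,\nu_0\rangle>0$. Hence
$$\nu=\cosh\beta\ \nu_0+\sinh\beta\ m,$$
where $\beta\ge0$ and $m\in T_o\mathbb H$ is a unit timelike vector orthogonal to $\nu_0$ and $T_o\Gamma$. The possible triples $(t,o,m)$ lie in a compact set. We shall bound $\beta$.

Let $\omega=\nu_0+m$, a null vector. For $x\in\Gamma$,
$$\ell_o(x)-1\ge c_1\|x-o\|^2,\qquad|\langle\omega,x\rangle|+|\langle\nu_0,x\rangle|\le C_1\|x-o\|^2 .$$
The first inequality follows from (1) and $L<1$. The second holds because both functions vanish at $o$ together with their differentials along $\Gamma$.

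The point $o'=o-s\omega$ lies in $\mathbb H$. Since $\langle\omega,\nu_0\rangle=1$, we can fix a small uniform $s>0$ such that $o'$ lies over $D\setminus\overline\Omega$ and $sC_1\le c_1/2$. Put $a=o'+\mathbf n$, a null vector with $a_0=1$. On $\Gamma$,
$$\ell_a(x)=\ell_o(x)-1+s\langle\omega,x\rangle\ge\tfrac12c_1\|x-o\|^2 .$$
By Lemma 1(b), $\ell_a\ge0$ on $M$.

Put $b=-\nu_0-\frac s2\mathbf n$. Then $\ell_b(x)=\langle\nu_0,x\rangle+s/2$ and $\langle a,b\rangle=s/2$. Fix a uniform $\varepsilon$ allowed by Lemma 8 with $2N\varepsilon C_1\le c_1/2$, and let $\Phi=\ell_a-\chi(\varepsilon\ell_b)$. On $\Gamma$ we have
$$\Phi\ge\Phi(o)=-\chi(\varepsilon s/2).$$
The value $\Phi(o)$ is negative, so by Lemma 8 the point $o$ minimizes $\Phi$ on $M$. Thus $d\Phi(\nu)\ge0$, which reads
$$s\exp(-\beta)\ge\varepsilon\,\chi'(\varepsilon s/2)\cosh\beta .$$
This bounds $\beta$.

*Step 3: the gradient everywhere.* By Step 2, $|\nabla\ell_w|\le C$ on $\partial M$ for all unit $w\in W$. By (6), $|\nabla\ell_w|^2$ is subharmonic, so the same bound holds on $M$. By (8), $\|Dv\|$ is uniformly less than $1$. Also $|v|^2=1+|y|^2$ is bounded.

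*Step 4: second derivatives.* Suppose that a sequence of solutions has $\Lambda_k=\max|D^2v_k|=|D^2v_k(y_k)|\to\infty$. Put
$$\tilde v_k(y)=\Lambda_k\big(v_k(y_k+y/\Lambda_k)-v_k(y_k)\big).$$
These maps are uniformly spacelike, and $|D^2\tilde v_k|\le1$ with equality at $0$. By (7), $g^{ij}(D\tilde v_k)\,\partial_{ij}\tilde v_k$ tends to zero in the Lipschitz norm.

Along a subsequence, the domains converge to $\mathbb R^p$ or to a half-space. In the second case the boundary values converge smoothly to an affine map. Interior and boundary Schauder estimates, applied to each component, give local $C^{2,\alpha}$ bounds up to the boundary. We obtain a uniformly spacelike limit $v$ with
$$g^{ij}v_{ij}=0,\qquad|D^2v(0)|=1 .$$
Its graph $M_\infty$ is maximal in the flat space $E$, is metrically complete, and is not totally geodesic. If the domain is $\mathbb R^p$, this contradicts the Bernstein theorem.

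Otherwise $\partial M_\infty$ is an affine spacelike $(p-1)$-plane. After an isometry of $E$, this plane is $\{y_p=0,\ w=0\}$. Near each boundary point, $M_\infty$ is then the graph over a half-ball of a map $v$ vanishing on $\{y_p=0\}$. On that set $v_i=v_{ij}=0$ and $g^{ip}=0$ for $i,j<p$, so the equation gives $v_{pp}=0$. The odd extension of $v$ is therefore a $C^2$ solution, and hence smooth. Thus $M_\infty$ and its reflection in the boundary plane form a complete immersed maximal submanifold without boundary. This again contradicts the Bernstein theorem.

So $D^2v$ is uniformly bounded. Schauder estimates for (7) now bound all derivatives up to the boundary. Together with Step 3, this proves closedness. ∎

## 7. General data

**Proposition 10.** *Let $(\Omega,\varphi)$ be admissible. Let $u_k$ be classical solutions on open sets $\Omega_k\subset\Omega$, such that each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$. Suppose that their boundary graphs $\Gamma_k$ converge to $\Gamma$ in the Hausdorff distance of $\overline D\times\mathbb S$. Then $u_k$ converges locally uniformly on $\Omega$ to a solution $u$ for $(\Omega,\varphi)$. Moreover, $\delta_u>0$ on $\Omega\setminus K$, and $u$ satisfies estimates of the form in Proposition 7.*

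*Proof.* By Proposition 4 it suffices to find a subsequence with these properties.

*Step 1: a short limit.* After discarding finitely many terms, all boundary values $w$ of all the $u_k$ satisfy $w\cdot e\ge c/2$. These values form a relatively compact subset of $W$. Its closed convex hull $Q$ is therefore compact, and $0\notin Q$. By Lemma 3, every $u_k$ takes values in the compact set $\{w/|w|:w\in Q\}$.

So the Arzelà–Ascoli theorem applies, even when $q=\infty$. A subsequence converges locally uniformly on $\Omega$ to a map $u$. Since $\Gamma_k\to\Gamma$, setting $u=\varphi$ on $\partial\Omega$ gives a short map on $\overline\Omega$.

*Step 2: if $\theta\in\Omega$ and $\delta_u(\theta)=0$, then $\theta\in K$.* Let $\xi=(\theta,u(\theta))$, and choose $a\in\Gamma$ with $\langle a,\xi\rangle=0$. The set $Z=\{\zeta\in\Gamma:\langle a,\zeta\rangle=0\}$ is compact and contains $a$. We claim that
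$$\xi=\int_Z\zeta\,d\mu(\zeta)\quad\text{for some finite positive measure }\mu.\tag{11}$$

The vectors of this form make up a closed convex cone, because the closed convex hull of $Z$ is compact and does not contain $0$. If (11) fails, there is $b\in\hat E$ with $\langle b,\xi\rangle<0$ and $\langle b,\cdot\rangle\ge0$ on $Z$. Subtracting a small positive multiple of $e$ from $b$, we may assume that $\langle b,\cdot\rangle>0$ on $Z$. In particular $\langle a,b\rangle>0$.

On $\Gamma$ the function $-\langle a,\cdot\rangle$ is non-negative and vanishes only on $Z$. By compactness, there is $\gamma>0$ with
$$-\langle a,\zeta\rangle+\gamma\langle b,\zeta\rangle>0\qquad\text{for all }\zeta\in\Gamma .$$
Choose $a_k\in\Gamma_k$ with $a_k\to a$. For large $k$, the same inequality holds for $a_k$ on $\Gamma_k$, and $\langle a_k,b\rangle\ge\langle a,b\rangle/2$. Dividing the inequality by $\zeta_0>0$ gives $\ell_{a_k}\ge\gamma\ell_b$ on $\Gamma_k$. Also $\ell_{a_k}\ge0$ on the graph of $u_k$, by achronality.

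Fix $\varepsilon\le\gamma/(2N)$ small enough for Lemma 8; it can be chosen independently of $k$. Then
$$\ell_{a_k}\ge\chi(\varepsilon\ell_b)$$
on $\Gamma_k$, and hence, by Lemma 8, on the whole graph of $u_k$. Evaluate this over $\theta$ and let $k\to\infty$. We get $0\ge\chi(-\varepsilon\langle b,\xi\rangle/\theta_0)>0$, a contradiction. This proves (11).

Now
$$0=\langle\xi,\xi\rangle=\iint\langle\zeta,\zeta'\rangle\,d\mu(\zeta)\,d\mu(\zeta'),$$
and the integrand is continuous and non-positive. So the points of $\operatorname{supp}\mu$ are pairwise orthogonal. In other words, $\varphi$ preserves inner products on the projection $A\subset\partial\Omega$ of $\operatorname{supp}\mu$. By (11) and Carathéodory's theorem in $\mathbb R^{p+1}$, the point $\theta$ is a finite non-negative combination of points of $A$. Thus $\theta\in K$.

*Step 3: regularity.* We have $\delta_{u_k}\to\delta_u$ locally uniformly on $\Omega$. By Step 2 and Proposition 7, on each compact subset of $\Omega\setminus K$ the maps $u_k$ are, for large $k$, uniformly spacelike with uniformly bounded derivatives of every order. Uniform convergence and interpolation give smooth convergence in the norm of $W$. So $u$ is a solution, and the estimates pass to the limit. ∎

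**Proof of Theorem A(1) and A(3).** Exhaust $\Omega$ by relatively compact open subsets $\Omega_k$ with smooth boundary. Let $\psi_k$ be as in Lemma 2. Proposition 9, applied in finite-dimensional subspaces of $W$, gives classical solutions with boundary values $\psi_k|_{\partial\Omega_k}$. Since $\partial\Omega_k\to\partial\Omega$ and $\psi_k\to\bar\varphi$, we have $\Gamma_k\to\Gamma$. Proposition 10 gives existence, and Proposition 4 gives uniqueness.

For (3), the data $\varphi^j$ are admissible for large $j$; let $u^j$ be their solutions. Put $C_j=\{\theta\in\Omega:d(\theta,\partial\Omega)\ge1/j\}$. The construction just given provides a classical solution $u_j$ on a subset of $\Omega$ containing $C_j$, which is $1/j$-close to $u^j$ on $C_j$ and whose boundary graph is $1/j$-close to the graph of $\varphi^j$.

By Proposition 10, $u_j\to u$ locally uniformly. Hence $u^j\to u$ locally uniformly, and so uniformly by equicontinuity. The $u^j$ satisfy the estimates of Proposition 7, so the convergence is locally smooth on $\Omega\setminus K$. ∎

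**Proof of Theorem B.** For $\theta\in\partial D$,
$$\varphi(\theta)\cdot\int_{\partial D}\varphi=\int_{\partial D}\big(\varphi(\theta)\cdot\varphi(\eta)-\theta\cdot\eta\big)\,d\eta>0,$$
because the integrand is non-negative and is positive at $\eta=-\theta$. So $(D,\varphi)$ is admissible. Its null hull is $\partial D$, and Theorem A gives a maximal graph $M$ over all of $D$.

Let $o\in M$ lie over $\theta$. Since $\delta_u(\theta)>0$, formula (1) shows that $\ell_o$ is proper on $M$. By Lemma 6, every closed ball of radius $c_p$ in $M$ is compact. Hence $M$ is complete. Letting $r\to\infty$ in Lemma 5 gives $S\le(p-1)g$, and (3) gives the Ricci bounds.

Conversely, let $M'$ be a connected complete spacelike $p$-submanifold. Its projection to $\mathbb R^p$ is a local diffeomorphism that does not decrease lengths. It is therefore a covering, and so a diffeomorphism. Thus $M'$ is the graph of a spacelike map on $D$, which is short and extends to $\overline D$. Uniqueness now follows from Theorem A(1). ∎

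## 8. Proof of Theorem C

First let $p=3$ and $W=\mathbb R^2$. Write $t^\pm=\max(\pm t,0)$. On $\partial D=S^2$ define
$$\varphi(\eta)=\Big(\sqrt{\eta_1^2+(\eta_3^-)^2},\ \sqrt{\eta_2^2+(\eta_3^+)^2}\Big).$$
This map is 1-Lipschitz for the Euclidean distances, hence short. Its image lies in a quarter circle. Let $M$ be the complete maximal hypersurface given by Theorem B.

The cone over the graph of $\varphi$ is defined in $E$ by
$$w_1^2-y_1^2=(y_3^-)^2,\qquad w_2^2-y_2^2=(y_3^+)^2,\qquad w_1,w_2\ge0 .$$
It is invariant under the boosts of the $(y_1,w_1)$-plane, the boosts of the $(y_2,w_2)$-plane, and the involution
$$(y_1,y_2,y_3,w_1,w_2)\mapsto(y_2,y_1,-y_3,w_2,w_1).$$
By uniqueness, $M$ has the same symmetries. By Lemma 3 and the strong maximum principle, $w_1,w_2>0$ on $M$.

Write $v(0,0,r)=(\alpha(r),\beta(r))$. Then $\alpha(r)=\beta(-r)>0$, and $M$ is parametrized by
$$(s,t,r)\mapsto(\alpha\sinh s,\ \beta\sinh t,\ r,\ \alpha\cosh s,\ \beta\cosh t).$$
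Its metric is $G\,dr^2+\alpha^2ds^2+\beta^2dt^2$, where $G=1-\alpha'^2-\beta'^2>0$. The plane spanned by $\partial_s$ and $\partial_t$ has sectional curvature $-\alpha'\beta'/(G\alpha\beta)$. At $r=0$ this equals
$$\frac{\alpha'(0)^2}{G(0)\,\alpha(0)^2}.$$

It remains to show that $\alpha'(0)\ne0$. We have $v(y)=\big(\sqrt{y_1^2+\alpha(y_3)^2},\sqrt{y_2^2+\beta(y_3)^2}\big)$. On the $y_3$-axis, equation (7) becomes
$$\frac{\alpha''}G+\frac1\alpha=3(\alpha-r\alpha'),\qquad\frac{\beta''}G+\frac1\beta=3(\beta-r\beta').$$
If $\alpha'(0)=0$, then $(\alpha,\beta)$ and $(\beta,\alpha)$ solve this regular system with the same initial data, so $\alpha\equiv\beta$. But $(\alpha,\beta)/\sqrt{1+r^2}$ tends to $\varphi(0,0,1)=(0,1)$ as $r\to+\infty$. Hence $\alpha'(0)\ne0$, and the sectional curvature above is positive.

To increase $p$, add to $E$ an orthogonal unit spacelike vector $\mathbf f$, and take
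$$M'=\{\cosh\sigma\ x+\sinh\sigma\ \mathbf f:\ x\in M,\ \sigma\in\mathbb R\}.$$
Its metric $d\sigma^2+\cosh^2\!\sigma\,g$ is complete. Its second fundamental form $\cosh\sigma\,h$ is trace-free. It contains $M$ as a totally geodesic submanifold, so it also has a plane of positive curvature. To increase $q$, use the totally geodesic inclusion $\mathbb H^{p,1}\subset\mathbb H^{p,q}$.

Finally, by Lemma 2, the boundary map of each example is a uniform limit of smooth maps with Lipschitz constant less than $1$. By Theorem A(3), the corresponding complete solutions converge locally smoothly. So all but finitely many of them have a plane of positive sectional curvature. ∎

## References

- [Ba] R. Bartnik, *Regularity of variational maximal surfaces*, Acta Math. 161 (1988).
- [BaS] R. Bartnik, L. Simon, *Spacelike hypersurfaces with prescribed boundary values and mean curvature*, Comm. Math. Phys. 87 (1982).
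- [BoS] F. Bonsante, J.-M. Schlenker, *Maximal surfaces and the universal Teichmüller space*, Invent. Math. 182 (2010).
- [Ca] E. Calabi, *Complete affine hyperspheres I*, Symposia Mathematica X (1972).
- [CY1] S.-Y. Cheng, S.-T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975).
- [CY2] S.-Y. Cheng, S.-T. Yau, *Maximal space-like hypersurfaces in the Lorentz–Minkowski spaces*, Ann. of Math. 104 (1976).
- [CTT] B. Collier, N. Tholozan, J. Toulisse, *The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$*, Duke Math. J. 168 (2019).
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, Chapter 6.
- [I] T. Ishihara, *Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature*, Michigan Math. J. 35 (1988).
- [JX] J. Jost, Y. L. Xin, *Some aspects of the global geometry of entire space-like submanifolds*, arXiv:math/0110239.
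- [LT] F. Labourie, J. Toulisse, *Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces*, Invent. Math. 233 (2023).
- [LTW] F. Labourie, J. Toulisse, M. Wolf, *Plateau problems for maximal surfaces in pseudo-hyperbolic spaces*, arXiv:2006.12190.
- [Le] T. Lemistre, *Volume of maximal representations into $\mathrm{SO}_0(2,3)$*, arXiv:2605.04272.
- [Li] Y. Li, *Dirichlet problem for maximal graphs of higher codimension*, arXiv:1807.11795.
- [MT] A. Moriani, E. Trebeschi, *On the scalar curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces*, arXiv:2411.10352.
- [SST] A. Seppi, G. Smith, J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.
- [V] F. A. Valentine, *A Lipschitz condition preserving extension for a vector function*, Amer. J. Math. 67 (1945).
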